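# Universal Envy-Freeness Is Exponentially Rare in Multi-Apartment Rent Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-apartment rent division, $n$ roommates choose one of $m$ apartments and divide its rooms and rent. A solution is *universal envy-free* if nobody prefers any room in any apartment to her own. For i.i.d. values from a continuous distribution, the probability that such a solution exists was known to lie between $n!/n^n$ and a number extremely close to $1$. We show that, as $m$ grows, it is $O(n^{3/2}e^{-n})$ for every continuous distribution. This order is tight for every distribution with a monotone hazard rate. For uniform values, we identify the limit exactly and prove an exponential bound for all $m\ge 400n$. It follows that a group that keeps adding apartments to a long list until a universal envy-free solution appears will typically wait doubly exponentially long in $n$.

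## 1 Introduction

Roommates who have settled on an apartment can always divide it without envy: with quasi-linear utilities, some assignment and some split of the rent give everyone a favorite room [Svensson, 1983]. Most groups, however, must also decide which apartment to take. Procaccia, Schiffer, and Zhang [2024] introduced a model of this joint decision. Its strongest fairness requirement is *universal envy-freeness*, under which all rooms in all apartments are priced, and each player likes her own room in the chosen apartment best.

Such a solution need not exist, so Procaccia et al. asked how likely it is when values are independent draws from a continuous distribution. They proved a lower bound of $n!/n^n$. They also proved an upper bound below $1$, but that bound depends on the distribution and is at least $1-n^{-n^2}$. These results leave open whether universal envy-freeness is typical or exceptional. They further showed that a group which adds apartments one at a time eventually succeeds, without estimating how long this takes.

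The following example shows why the lower bound is not the whole story.

**Example 1.1.** There are two players, and every apartment has rent $1$. The values are:

| | $r_{11}$ | $r_{12}$ | $r_{21}$ | $r_{22}$ | $r_{31}$ | $r_{32}$ |
|---|---|---|---|---|---|---|
| Player 1 | 0.8 | 0.1 | 0.9 | 0.9 | 0.1 | 0.1 |
| Player 2 | 0.1 | 0.8 | 0.1 | 0.1 | 0.9 | 0.9 |

Apartment 1 is the efficient choice and leaves total utility $0.6$. However apartment 2 is priced, one of its rooms gives player 1 utility at least $0.4$. If only these two apartments are available, the group can compensate her: prices $(0.4,0.6)$ and $(0.5,0.5)$ are universal envy-free. Once apartment 3 is added, player 2 also needs utility $0.4$, and no solution exists.

A tempting apartment can therefore be neutralized by shifting rent toward the players it does not tempt. The question is how many tempting apartments a single shift can neutralize.

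### 1.1 Our Contributions

We show that the answer is $\Theta(n)$, and we use this to determine the order of the existence probability.

For every continuous distribution, the probability is at most $140\,n\cdot n!/n^n$ in the limit of many apartments (Theorem 4.1). For every distribution with a monotone hazard rate, it is at least a constant times $n\cdot n!/n^n$ (Theorem 4.3). For these distributions the probability is thus
$$\Theta\!\left(n^{3/2}e^{-n}\right).$$
Both previous bounds are improved: the upper bound becomes exponentially small, and the lower bound gains a factor of order $n$.

For uniform values, we express the limit as the probability that an explicit random linear system is feasible (Theorem 4.5). We also prove an exponential bound that holds for every $m\ge400n$ (Theorem 4.6). Finally, a group that starts from a long list must typically enlarge it by a factor of $\exp(e^{\,n+O(\log n)})$ before it succeeds (Corollary 4.7).

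### 1.2 Related Work

The closest work is that of Procaccia et al. [2024]. We use their model, their notion of maximum unbalanced welfare, and their observation that a solution exists when the largest unbalanced welfare is attained by a bijection. Their always-feasible alternative, *negotiated envy-freeness*, builds on the single-apartment theory of Alkan et al. [1991] and Gal et al. [2017]. Our results give a quantitative reason to prefer such a relaxation.

The existence of envy-free outcomes in random instances has been studied for indivisible goods [Dickerson et al., 2014; Manurangsi and Suksompong, 2020] and for house allocation [Gan et al., 2019]. In those settings, enough additional goods or houses make envy-freeness likely. Here, additional apartments do not.

Our characterization in Section 3 is a duality argument in the style of Bikhchandani and Mamer [1997]. It leads to the question of when random vectors lie in a half-space, studied by Wendel [1962] and Cover [1965], and with margins by Gardner [1988]. Our vectors are discrete and asymmetric, and our margins vary, so we prove the estimates we need. The upper bound counts bases of a linear program, as in Clarkson [1995]. The lower bound adapts the small-ball method of Koltchinskii and Mendelson [2013], in the form presented by Tropp [2014].

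## 2 Model

There are $n\ge2$ players and $m$ apartments. Apartment $j$ has rooms $r_{j1},\dots,r_{jn}$ and rent $R$. Player $i$ has value $V_i(r)$ for room $r$, and her utility at price $P(r)$ is $V_i(r)-P(r)$. A *solution* consists of a chosen apartment, a bijective assignment of its rooms, and real prices for all rooms that sum to $R$ within each apartment.

**Definition 2.1.** A solution is **universal envy-free (UEF)** if every player's utility for her assigned room is at least her utility for every room in every apartment.

An *unbalanced assignment* is any map $f:[n]\to[n]$ from rooms to players. Its *welfare* in apartment $j$ and its *imbalance* are
$$W_j(f)=\sum_{k}V_{f(k)}(r_{jk}),\qquad d(f)=\big(|f^{-1}(i)|-1\big)_{i\in[n]}.$$
The entries of $d(f)$ sum to zero, and $\|d(f)\|_1\le 2n$. We have $d(f)=0$ exactly when $f$ is a bijection. Let $W^*$ be the maximum of $W_j(f)$ over all apartments and all bijections.

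The *favorite map* $f_j$ gives each room of apartment $j$ to the player who values it most. Write $M_j=W_j(f_j)$ and $d_j=d(f_j)$. The *gap* $g_j$ is the minimum, over the rooms of apartment $j$, of the highest value minus the second-highest value.

In the random model, all values are i.i.d. from a continuous (that is, atomless) distribution $\mathcal D$ on $[0,1]$. Let $E_m$ be the event that a UEF solution exists. Almost surely there are no ties between values, between the $M_j$, or between the best bijective welfares of different apartments.

By symmetry among the players, the maps $f_j$ are independent and uniform. They are also independent of the sorted lists of values in the rooms. In particular, they remain i.i.d. after the apartments are sorted by $M_j$. Each is a bijection with probability
$$w_n=\frac{n!}{n^n}=\Theta\!\left(\sqrt n\,e^{-n}\right).$$

## 3 Universal Envy-Freeness

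We first eliminate the prices from Definition 2.1.

**Lemma 3.1.** *A UEF solution exists if and only if some $\theta\in\mathbb R^n$ satisfies*
$$\langle\theta,d(f)\rangle\ \ge\ W_j(f)-W^*\qquad\text{for all } j \text{ and } f. \tag{1}$$
*In every UEF solution, the chosen assignment has welfare $W^*$.*

*Proof.* Let $\theta_i$ be player $i$'s utility in a UEF solution. Summing $\theta_{f(k)}\ge V_{f(k)}(r_{jk})-P(r_{jk})$ over $k$ gives
$$\langle\theta,d(f)\rangle+\sum_i\theta_i\ge W_j(f)-R.$$
Taking $f$ to be a bijection shows that the chosen assignment has welfare $W^*$. Hence $\sum_i\theta_i=W^*-R$, and (1) follows.

Conversely, suppose (1) holds. Adding a constant to all coordinates of $\theta$ preserves (1), so assume $\sum_i\theta_i=W^*-R$. Define $Q(r)=\max_i\,(V_i(r)-\theta_i)$. By (1),
$$\sum_kQ(r_{jk})=\max_f\big(W_j(f)-\langle\theta,d(f)\rangle\big)-\sum_i\theta_i\le R.$$
Choose prices $P\ge Q$ that sum to $R$ in every apartment. No room then gives player $i$ utility above $\theta_i$. Under a bijection of welfare $W^*$, the utilities sum to $\sum_i\theta_i$, so each player $i$ obtains exactly $\theta_i$. ∎

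We use one necessary and one sufficient consequence of this lemma. Call a family of vectors *separable* if some $\theta$ has positive inner product with all of them.

**Corollary 3.2.** *If a UEF solution exists, then the vectors $d_j$ with $M_j>W^*$ are separable.*

**Lemma 3.3.** *Suppose $f_{j^*}$ is a bijection and $\langle\theta,d_j\rangle\ge M_j-M_{j^*}$ for all $j$. Suppose also that every apartment $j$ satisfies*
$$g_j\ge2\|\theta\|_\infty\qquad\text{or}\qquad M_j\le M_{j^*}-2n\|\theta\|_\infty .$$
*Then $W^*=M_{j^*}$ and a UEF solution exists.*

*Proof.* In the first case, $f_j$ maximizes $W_j(f)-\langle\theta,d(f)\rangle$. Indeed, moving a room away from its favorite loses at least $g_j$ in the first term and gains at most $2\|\theta\|_\infty$ in the second. In the second case, this expression is at most $M_j+2n\|\theta\|_\infty$ for every $f$.

In both cases it is at most $M_{j^*}$. Applying this to bijections gives $W^*=M_{j^*}$, and so (1) holds. ∎

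Taking $\theta=0$ recovers the bound $\Pr(E_m)\ge w_n$ of Procaccia et al.

## 4 Probabilistic Universal Envy-Freeness

### 4.1 An Upper Bound for Every Distribution

**Theorem 4.1.** *For every continuous distribution $\mathcal D$ on $[0,1]$ and every $n\ge2$,*
$$\limsup_{m\to\infty}\Pr(E_m)\le140\,n\,w_n .$$

The key estimate concerns the probability $q_r$ that the imbalances of $r$ independent uniform maps are separable. We set $q_0=1$.

**Lemma 4.2.** *If $r\ge100n$, then $q_r\le e^{-r/200}$. Moreover, $\sum_{r\ge0}q_r\le140n$.*

*Proof sketch of Theorem 4.1.* Sort the apartments by decreasing $M_j$. When $m$ is large, the leading apartments have nearly maximal $M_j$, but their gaps are not small. The efficient choice is therefore the first apartment whose favorite map is a bijection. If it has rank $r+1$, then Corollary 3.2 requires the first $r$ imbalances to be separable. Summing over $r$ gives $w_n\sum_rq_r$. The full proofs of Lemma 4.2 and the theorem are in Appendix A. ∎

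### 4.2 A Matching Lower Bound

A distribution has a *monotone hazard rate* if its survival function $t\mapsto\Pr(V>t)$ is log-concave. Uniform distributions and truncated normal distributions are examples.

**Theorem 4.3.** *There is an absolute constant $c>0$ such that, for every continuous $\mathcal D$ on $[0,1]$ with a monotone hazard rate and every $n\ge2$,*
$$\liminf_{m\to\infty}\Pr(E_m)\ge c\,n\,w_n .$$

Separability alone is not enough here. A shift of rent that neutralizes the tempting apartments can make other apartments tempting, and the number of those is unbounded. The next lemma handles all of them at once.

**Lemma 4.4.** *Let $n\ge20$, $\gamma=n/10^6$, $N\ge1$, and $0<u\le\min\{1,\gamma/N\}$. Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$, and put $\kappa_j=\ln(u/U_j)$. Independently, let $d_1,\dots,d_N$ be the imbalances of independent uniform maps. With probability at least $3/4$, some $\theta$ with $\|\theta\|_\infty\le1/4$ satisfies $\langle\theta,d_j\rangle\ge\kappa_j$ for all $j$.*

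*Proof sketch of Theorem 4.3.* Fix an apartment whose favorite map is a bijection and whose value $M_j$ lies in the top $\gamma/m$ quantile. Log-concavity bounds the advantage of every other apartment by a small multiple of $\kappa_j$. Lemma 4.4 then supplies the vector required by Lemma 3.3. There are $\gamma w_n$ such apartments in expectation, and at most one can be the efficient choice. Appendix B contains the details. ∎

### 4.3 Uniform Values

Let $\mathcal T$ be the finite set of possible imbalances. Let $\pi_d$ be the probability that a uniform map has imbalance $d$.

**Theorem 4.5.** *Let $\mathcal D$ be uniform on $[0,1]$. Let $(T_d)_{d\in\mathcal T}$ be independent, with $\Pr(T_d>t)=\exp(-\pi_dt^n)$ for $t\ge0$. Then*
$$\lim_{m\to\infty}\Pr(E_m)=\Pr\big(\exists\,\theta\ \ \forall d\in\mathcal T:\ \langle\theta,d\rangle\ge T_0-T_d\big).$$

For $n=2$, the condition reads $2T_0\le T_{(1,-1)}+T_{(-1,1)}$, and integration gives a limit of about $0.718$. The rarity of UEF solutions is thus a feature of larger groups. It does not, however, require a very long list of apartments.

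**Theorem 4.6.** *There are absolute constants $C_1,c_1>0$ such that, for uniform values, $\Pr(E_m)\le C_1e^{-c_1n}$ for all $n\ge2$ and $m\ge400n$.*

Both theorems are proved in Appendix C.

### 4.4 Adding Apartments One at a Time

Suppose the group starts with $m_0$ apartments and adds independent apartments one at a time. Let $T=\min\{m\ge m_0:E_m\text{ holds}\}$.

**Corollary 4.7.** *For every continuous $\mathcal D$ on $[0,1]$, every $n\ge2$, all sufficiently large $m_0$, and all $x\ge1$,*
$$\Pr(T\le xm_0)\le150\,n\,w_n(1+\ln x)\qquad\text{and}\qquad\Pr(T>xm_0)\le(x/2)^{-w_n}.$$
*Consequently, $\ln\ln(T/m_0)=n+O(\log n)$ with probability $1-O(1/n)$. For uniform values and every $m_0\ge400n$, we also have $\Pr(T\le xm_0)\le C_1e^{-c_1n}(1+\ln x)$.*

*Proof.* Deleting an apartment that was not chosen preserves universal envy-freeness. So if $E_m$ holds and $E_{m-1}$ fails, apartment $m$ must be chosen. By Lemma 3.1 it is the unique efficient apartment. By symmetry among the apartments, this event has probability at most $\Pr(E_m)/m$. Therefore
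$$\Pr(T\le xm_0)\le\Pr(E_{m_0})+\sum_{m_0<m\le xm_0}\frac{\Pr(E_m)}m .$$
Theorems 4.1 and 4.6 give the two upper bounds on $\Pr(T\le xm_0)$.

For the other direction, we quantify the record argument of Procaccia et al. If $M_m$ exceeds all earlier $M_j$ and $f_m$ is a bijection, then $E_m$ holds. The record events are independent and have probabilities $1/m$ [Rényi, 1962], and they are independent of the favorite maps. Hence
$$\Pr(T>xm_0)\le\prod_{m_0<m\le xm_0}\Big(1-\frac{w_n}m\Big)\le(x/2)^{-w_n}.$$
Taking $\ln x=1/(n^2w_n)$ in the first bound and $\ln(x/2)=n/w_n$ in the second gives the estimate for $\ln\ln(T/m_0)$. ∎

## 5 Discussion

### 5.1 Limitations

Our results concern one fairness notion in the i.i.d. model. They do not provide a new notion that is always feasible, and they say nothing about correlated values or apartments with different rents. The constants in Theorems 4.1 and 4.3 are far apart, and we have not optimized them. The improved lower bound assumes a monotone hazard rate. We also prove no exponential upper bound for $2\le m<400n$, which includes the list sizes most relevant in practice.

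### 5.2 Extensions

The main open question is whether, for uniform values, two apartments already make a UEF solution exponentially unlikely. Corollary 3.2 is too weak for this, since a small number of random imbalances is usually separable. A proof would have to use the constraints in (1) that come from maps other than the favorite ones. It would also be interesting to find the leading constant in Theorem 4.5 as $n$ grows.

## A Proofs for Section 4.1

Let $\tau$ be the largest point of the support of $\mathcal D$. Call $S_j=n\tau-M_j$ the *deficit* of apartment $j$. Throughout the appendix, limits in $m$ are taken with $n$ fixed.

### A.1 Proof of Lemma 4.2

We first show that, for every fixed $\theta$ and a uniform map $f$,
$$\Pr\big(\langle\theta,d(f)\rangle>0\big)\le15/16. \tag{2}$$
Write $X=\langle\theta,d(f)\rangle=\sum_kY_k$, where $Y_k=\theta_{f(k)}-\frac1n\sum_i\theta_i$. The $Y_k$ are i.i.d. with mean zero and some variance $\sigma^2$. If $\sigma=0$, then (2) is immediate.

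Otherwise, each possible value of $Y_k$ has probability at least $1/n$, so $Y_k^2\le n\sigma^2$. It follows that
$$\mathbb EX^4\le n\cdot n\sigma^4+3n^2\sigma^4=4(\mathbb EX^2)^2.$$
Hölder's inequality gives
$$\mathbb E|X|\ge\frac{(\mathbb EX^2)^{3/2}}{(\mathbb EX^4)^{1/2}}\ge\frac12(\mathbb EX^2)^{1/2}.$$
Since $X$ has mean zero, Cauchy–Schwarz gives $\frac12\mathbb E|X|\le(\mathbb EX^2\cdot\Pr(X<0))^{1/2}$. Thus $\Pr(X<0)\ge1/16$, proving (2).

Now suppose $d_1,\dots,d_r$ are separable. The polyhedron $\{\theta:\langle\theta,d_j\rangle\ge1\text{ for all }j\}$ is nonempty. Any minimal face of it has the form $\{\theta:\langle\theta,d_j\rangle=1\text{ for }j\in I\}$ with $|I|\le n$. The minimum-norm solution $\theta_I$ of these equations therefore satisfies all $r$ inequalities.

For fixed $I$, the vector $\theta_I$ depends only on $(d_j)_{j\in I}$. By (2) and a union bound, for $r\ge n$,
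$$q_r\le\sum_{i\le n}\binom ri\Big(\frac{15}{16}\Big)^{r-i}\le\Big(\frac{er}n\Big)^n\Big(\frac{15}{16}\Big)^{r-n}.$$
Put $t=r/n$. The function $1+\ln t-(t-1)\ln(16/15)+t/200$ is negative at $t=100$ and decreasing afterward. Hence $q_r\le e^{-r/200}$ for $r\ge100n$. Finally,
$$\sum_{r\ge0}q_r\le100n+\frac{e^{-n/2}}{1-e^{-1/200}}\le140n. \qquad ∎$$

### A.2 Gaps of the Leading Apartments

**Lemma A.1.** *There is a function $\psi$, with $\psi(\delta)\to0$ as $\delta\to0$, such that the following holds. Conditioned on the highest value in every room, each apartment with $S_j\le\delta$ has $g_j\le\delta$ with probability at most $\psi(\delta)$. Consequently, for fixed $r$ and $\delta>0$, the $r$ apartments of smallest deficit all satisfy $S_j\le\delta<g_j$ with probability at least $1-r\psi(\delta)-o(1)$.*

*Proof.* Given that a room's highest value is $z$, its other values are independent draws from $\mathcal D$ conditioned to be below $z$. If $S_j\le\delta$, then $z\ge\tau-\delta$ in every room of apartment $j$. A gap of at most $\delta$ requires one of the other values to be at least $\tau-2\delta$. For small $\delta$ we may therefore take
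$$\psi(\delta)=n^2\,\frac{\Pr(V\ge\tau-2\delta)}{\Pr(V\le\tau-\delta)}.$$
This tends to zero because $\mathcal D$ is continuous. The last assertion follows because $\Pr(S_j\le\delta)>0$, so at least $r$ apartments have deficit at most $\delta$ with probability tending to one. ∎

### A.3 Proof of Theorem 4.1

Number the apartments by decreasing $M_j$. Let $\rho$ be the first index whose favorite map is a bijection, with $\rho=\infty$ if there is none. Fix $r$ and $\delta$. Suppose that $\rho\le r$ and that the first $r$ apartments satisfy $S_j\le\delta<g_j$.

For $j<\rho$, every bijection in apartment $j$ takes some room away from its favorite. Its welfare is therefore at most $M_j-g_j<n\tau-\delta\le M_\rho$. For $j>\rho$, every assignment has welfare at most $M_j<M_\rho$. Thus
$$W^*=M_\rho. \tag{3}$$
By Corollary 3.2, $E_m$ then implies that $d_1,\dots,d_{\rho-1}$ are separable.

The sorted favorite maps are independent and uniform, so
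$$\Pr(E_m)\le\sum_{s=1}^rw_nq_{s-1}+(1-w_n)^r+r\psi(\delta)+o(1).$$
Let $m\to\infty$, then $\delta\to0$, and then $r\to\infty$. Lemma 4.2 completes the proof. The same limits show that (3) holds with probability tending to one. ∎

## B Proofs for Section 4.2

### B.1 Proof of Lemma 4.4

We use the following two standard inequalities [Ledoux and Talagrand, 1991]. Let $X_\ell$ be independent random vectors, let $\varepsilon_\ell$ be independent uniform signs, and let $\Lambda$ be a bounded set. Symmetrization, followed by contraction, gives
$$\mathbb E\sup_{\lambda\in\Lambda}\sum_\ell\big(\mathbb E|\langle\lambda,X_\ell\rangle|-|\langle\lambda,X_\ell\rangle|\big)\le2\,\mathbb E\sup_{\lambda\in\Lambda}\sum_\ell\varepsilon_\ell|\langle\lambda,X_\ell\rangle|\le2\,\mathbb E\sup_{\lambda\in\Lambda}\sum_\ell\varepsilon_\ell\langle\lambda,X_\ell\rangle. \tag{4}$$

Each $\kappa_j$ has density at most $ue^{-x}$. Since $Nu\le\gamma$, for every real $y$ we have
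$$\sum_{j=1}^N\mathbb E(y+\kappa_j)_+^2\le\gamma\int_{-\infty}^{\infty}(y+x)_+^2e^{-x}\,dx=2\gamma e^y. \tag{5}$$

**Reduction to a dual statement.** Let $J=\{j:\kappa_j>-n/2\}$, so that $\mathbb E|J|\le\gamma e^{n/2}$. Constraints outside $J$ hold automatically when $\|\theta\|_\infty\le1/4$. If $J$ is empty, we are done. Otherwise, the minimax theorem gives
$$\max_{\|\theta\|_\infty\le1/4}\ \min_{j\in J}\big(\langle\theta,d_j\rangle-\kappa_j\big)=\min_\lambda\Big(\frac14\Big\|\sum_{j\in J}\lambda_jd_j\Big\|_1-\langle\lambda,\kappa\rangle\Big),$$
where $\lambda$ ranges over probability vectors on $J$. Define
$$\Lambda=\{\lambda\in\mathbb R_{\ge0}^J:\ \|\lambda\|_2\le1,\ \langle\lambda,\kappa\rangle\ge0\}.$$
By homogeneity and Cauchy–Schwarz, it suffices to prove that
$$\frac14\Big\|\sum_j\lambda_jd_j\Big\|_1\ge\|\kappa_+\|_2\qquad\text{for every unit vector }\lambda\in\Lambda. \tag{6}$$

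**Pairing the players.** Form the pairs $\{2\ell-1,2\ell\}$ for $\ell\le\lfloor n/2\rfloor$, leaving one player unpaired if $n$ is odd. Let $c_{j\ell}$ be the number of rooms that the $j$th map sends to pair $\ell$. Let $o_j$ be the number of pairs with $c_{j\ell}\ge1$.

If $o_j<n/8$, then all rooms go to some set of $\lfloor n/8\rfloor$ pairs or to the unpaired player. Hence
$$\Pr(o_j<n/8)\le2^{n/2}(1/4+1/n)^n\le2^{-n}.$$
Therefore $o_j\ge n/8$ for all $j\in J$, except with probability at most $\gamma e^{n/2}2^{-n}<0.01$.

Let $X_{j\ell}=(d_j)_{2\ell-1}-(d_j)_{2\ell}$ and $X_\ell=(X_{j\ell})_{j\in J}$. Put
$$Y(\lambda)=\sum_\ell|\langle\lambda,X_\ell\rangle|\le\Big\|\sum_j\lambda_jd_j\Big\|_1.$$
Let $\mathcal G$ record all the $\kappa_j$ and, for each room, the pair (or unpaired player) that receives it. Given $\mathcal G$, the variables $X_{j\ell}$ are independent, and each is a sum of $c_{j\ell}$ independent uniform signs.

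**The conditional mean.** A weighted sum of independent signs with variance $\sigma^2$ has fourth moment at most $3\sigma^4$. By Hölder's inequality, its absolute mean is at least $\sigma/\sqrt3$.

For a unit vector $\lambda$, put $a_\ell=\sum_j\lambda_j^2\mathbf 1[c_{j\ell}\ge1]\le1$. The conditional standard deviation of $\langle\lambda,X_\ell\rangle$ is at least $\sqrt{a_\ell}\ge a_\ell$. So, when $o_j\ge n/8$ for all $j\in J$,
$$\mathbb E[Y(\lambda)\mid\mathcal G]\ge\frac1{\sqrt3}\sum_j\lambda_j^2o_j\ge\frac n{14}. \tag{7}$$

**The uniform deviation.** Let
$$\Delta=\sup_{\lambda\in\Lambda}\big(\mathbb E[Y(\lambda)\mid\mathcal G]-Y(\lambda)\big).$$
This is nonnegative because $0\in\Lambda$. Put $\xi_j=\sum_\ell\varepsilon_\ell X_{j\ell}$ for every $j\le N$. For $\lambda\in\Lambda$,
$$\langle\lambda,\xi\rangle\le\langle\lambda,\xi+\sqrt n\,\kappa\rangle\le\|(\xi+\sqrt n\,\kappa)_+\|_2.$$
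The $\xi_j$ are identically distributed and independent of the $\kappa_j$. Each is distributed as a sum of at most $n$ uniform signs, so $\mathbb Ee^{\xi_j/\sqrt n}\le\sqrt e$. Applying (4) conditionally on $\mathcal G$, and then Jensen's inequality and (5), we obtain
$$\mathbb E\Delta\le2\big(2\sqrt e\,\gamma n\big)^{1/2}\le\frac n{250}.$$
By Markov's inequality, $\Delta\le n/28$ except with probability at most $0.112$.

By (5) with $y=0$ and Markov's inequality, $\|\kappa_+\|_2\le n/112$ except with probability at most $2\gamma(112/n)^2<0.01$.

The three exceptional probabilities sum to less than $1/4$. Outside them, (7) gives $Y(\lambda)\ge n/14-n/28=n/28$ for every unit vector $\lambda\in\Lambda$. This proves (6). ∎

### B.2 Proof of Theorem 4.3

**Lemma B.1.** *If $\mathcal D$ has a monotone hazard rate, then $G(t)=\Pr(M_j>t)$ is log-concave.*

*Proof.* The highest value in a room has survival function $\varphi(\Pr(V>t))$, where $\varphi(x)=1-(1-x)^n$. We have
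$$\frac{x\varphi'(x)}{\varphi(x)}=\frac n{\sum_{i=0}^{n-1}(1-x)^{-i}},$$
which is positive and decreasing on $(0,1)$. Thus $\ln\varphi(e^y)$ is increasing and concave in $y$, and the highest value has a monotone hazard rate. Sums of independent variables with monotone hazard rates again have a monotone hazard rate [Barlow et al., 1963]. ∎

For $n<20$, the theorem follows from $\Pr(E_m)\ge w_n$. Assume $n\ge20$, and let $\gamma=n/10^6$ and $m>\gamma$.

The variables $U_j=G(M_j)$ are independent and uniform. Let $B$ be the event that $f_1$ is a bijection and $U_1\le\gamma/m$. Then $\Pr(B)=w_n\gamma/m$. Condition on $f_1$ and $U_1$, assuming $B$ holds.

Let $h$ be the right derivative of $-\ln G$ at $M_1$. This function is convex and tends to infinity at $n\tau$. Hence $h\to\infty$ as $m\to\infty$, uniformly on $B$. Convexity also gives
$$M_j-M_1\le\kappa_j/h,\qquad\text{where }\kappa_j=\ln(U_1/U_j).$$

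Apply Lemma 4.4 to apartments $2,\dots,m$ with $u=U_1$, and divide the resulting vector by $h$. With probability at least $3/4$, we obtain $\theta$ such that
$$\|\theta\|_\infty\le\frac1{4h}\qquad\text{and}\qquad\langle\theta,d_j\rangle\ge M_j-M_1\quad\text{for all }j.$$

It remains to check the alternatives in Lemma 3.3. If $\kappa_j\le-n/2$, then $M_j\le M_1-2n\|\theta\|_\infty$, which is the second alternative.

The remaining apartments, including apartment 1, number at most $1+\gamma e^{n/2}$ in expectation. Each has $U_j\le\gamma e^{n/2}/m$. Fix $\delta>0$. For large $m$, all of them have deficit at most $\delta$, and $1/(2h)\le\delta$. By Lemma A.1, all of them satisfy $g_j>\delta\ge2\|\theta\|_\infty$, except with probability at most $(1+\gamma e^{n/2})\psi(\delta)$.

Since $\delta$ is arbitrary, Lemma 3.3 shows that, given $B$, with probability at least $3/4-o(1)$ the event $E_m$ holds and apartment 1 is the efficient apartment. The efficient apartment is unique, so symmetry gives
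$$\Pr(E_m)=m\Pr(E_m\text{ and apartment 1 is efficient})\ge\big(\tfrac34-o(1)\big)\gamma w_n. \qquad ∎$$

## C Proofs for Section 4.3

For uniform values, the deficit of an apartment is $S=\sum_kZ_k$, where the $Z_k$ are independent and each is the minimum of $n$ uniform variables. Let $H(t)=\Pr(S\le t)$.

### C.1 Proof of Theorem 4.5

Let $S^{(d)}$ be the smallest deficit among apartments with $d_j=d$. Every imbalance occurs with probability tending to one. Put $a_m=n(m/n!)^{1/n}$.

Each $Z_k$ has density $n(1-z)^{n-1}$, so $H(s)\sim(ns)^n/n!$ as $s\to0$. Thus $mH(t/a_m)\to t^n$, and
$$\Pr\big(a_mS^{(d)}>t_d\text{ for all }d\big)=\Big(1-\sum_d\pi_dH(t_d/a_m)\Big)^m\longrightarrow\exp\Big(-\sum_d\pi_dt_d^n\Big).$$
Hence $(a_mS^{(d)})_d$ converges in distribution to $(T_d)_d$.

We claim that, outside an event of vanishing probability, $E_m$ is equivalent to the feasibility of
$$\langle\theta,d\rangle\ge S^{(0)}-S^{(d)}\qquad\text{for all }d\in\mathcal T. \tag{8}$$
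Necessity follows from (3) and Lemma 3.1.

For sufficiency, normalize a solution of (8) so that $\sum_i\theta_i=0$, and let $\bar S=\max_dS^{(d)}$. The constraint for the map that gives every room to player $i$ implies $\theta_i\ge-\bar S/n$. Hence $\|\theta\|_\infty\le\bar S$.

Let $j^*$ attain $S^{(0)}$. Then (8) gives $\langle\theta,d_j\rangle\ge M_j-M_{j^*}$ for all $j$. Apartments of deficit at least $(2n+1)\bar S$ satisfy the second alternative in Lemma 3.3.

The number of other apartments is bounded in probability, because $a_m\bar S$ is bounded in probability and $mH(t/a_m)\to t^n$. Also $\bar S\to0$ in probability. By Lemma A.1, all these apartments have gap at least $2\bar S$ with probability tending to one. Lemma 3.3 proves the claim.

The vectors $(S^{(d)})_d$ for which (8) is feasible form a convex cone. Its boundary has Lebesgue measure zero, and $(T_d)_d$ has a density. Convergence in distribution now gives the theorem. ∎

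### C.2 Proof of Theorem 4.6

By enlarging $C_1$, we may assume $n\ge4000$. Let $a=1/2000$. For one apartment, let $L$ be $n$ minus the largest welfare of a bijection.

**Bijections lose a constant amount.** Condition on $Z_1,\dots,Z_n$, and suppose $S\le1$.

The image of the favorite map has expected size at most $3n/4$. By the bounded differences inequality, its size is at most $0.9n$, except with probability $e^{-0.045n}$. In that case, every bijection takes at least $n/10$ rooms away from their favorites.

At most one room has $Z_k>1/2$. In each other room, independently, the two highest values differ by at most $1/(100n)$ with probability at most $1/50$. By Hoeffding's inequality, at most $n/25$ of these rooms have such a small difference, except with probability $e^{-n/1250}$.

Outside these two exceptional events, every bijection loses at least $1/(100n)$ in each of at least $n/10-n/25-1\ge n/20$ rooms. Therefore
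$$\Pr(L<S+a\mid Z_1,\dots,Z_n)\le2e^{-n/1250}\qquad\text{whenever }S\le1. \tag{9}$$

**A constant loss is exponentially costly.** Each $Z_k$ is stochastically dominated by an exponential variable of mean $1/n$. The median of a sum of $n$ such independent exponentials is below its mean, so $H(1)\ge1/2$.

For independent nonnegative variables, Maurer [2003] shows that
$$\Pr(S\le\mathbb ES-s)\le\exp\Big(-\frac{s^2}{2\sum_k\mathbb EZ_k^2}\Big).$$
Here $\mathbb ES=n/(n+1)\ge1-a/2$ and $\sum_k\mathbb EZ_k^2\le2/n$. Thus $H(1-a)\le e^{-na^2/16}$.

By Lemma B.1, $H$ is log-concave. For $0<t\le1$, it follows that
$$\frac{H(t-a)}{H(t)}\le\frac{H(1-a)}{H(1)}\le2e^{-na^2/16}.$$
Combining this with (9) gives
$$\Pr(L\le t)\le4e^{-na^2/16}H(t)\qquad\text{for }0<t\le1. \tag{10}$$

**Too many apartments are tempting.** Since $m\ge400n$, we can choose $t\le1$ with $mH(t)=200n$.

By (10), we have $W^*<n-t$, except with probability at most $800n\,e^{-na^2/16}$. By a Chernoff bound, at least $100n$ apartments have deficit at most $t$, except with probability at most $e^{-25n}$.

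When both events hold, the $100n$ apartments with largest $M_j$ all satisfy $M_j>W^*$. By Corollary 3.2, $E_m$ then requires their imbalances to be separable. Lemma 4.2 gives
$$\Pr(E_m)\le800n\,e^{-na^2/16}+e^{-25n}+e^{-n/2},$$
which is at most $C_1e^{-c_1n}$ for suitable absolute constants. ∎
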